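\documentclass[12pt,letterpaper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\def\HH{{\mathbb H}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\T{{\mathcal T}}
\def\cS{{\mathcal S}}
\def\U{{\mathcal U}}
\def\M{{\mathcal M}}
\def\PSL{{\mathrm{PSL}}}
\def\df{d_{\mathrm{flip}}}

\begin{document}

\title{Quasisymmetric maps, intersections and flip distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the quasisymmetric maps of the circle by the way in which the Farey triangulation meets its image, which answers a question of Parlier and \v Sari\'c. We also show that the simultaneous flip distance between two ideal triangulations of the hyperbolic plane is, up to a universal factor, the logarithm of the largest number of crossings on an edge. The previous upper bound was exponential in this number. These results correct, strengthen and quantify the Parlier--\v Sari\'c description of the maps that move the Farey triangulation a finite flip distance.
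\end{abstract}

\maketitle

\section{Introduction}

An orientation preserving homeomorphism $h$ of the circle $\hat\R=\partial\HH$ carries the Farey triangulation $\F$ to another ideal triangulation $h(\F)$, which determines $h$ up to an element of $\PSL_2(\Z)$. Since quasisymmetric maps make up the universal Teichm\"uller space, one would like to recognize them from this triangulation.

Penner and Sullivan \cite{Penner1} proved that $h$ is quasisymmetric if $h(\F)$ can be decorated so that its lambda lengths are pinched. Such maps are said to be of \emph{Penner--Sullivan type}. \v Sari\'c \cite{Saric1,Saric2} characterized all quasisymmetric maps by their shears, and Parlier and \v Sari\'c \cite{PS} did the same for maps of Penner--Sullivan type. For maps preserving $\hat\Q=\Q\cup\{\infty\}$, the latter authors related pinched lambda lengths to flips and to bounded intersection numbers. They asked for a characterization of quasisymmetry by the intersection properties of $\F$ and $h(\F)$ \cite[Section 4]{PS}. \v Sari\'c and Whitney \cite{SW} have since shown that bounded intersection is the right condition for mapping classes of surfaces with a bounded ideal triangulation. In general it is far too strong.

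Our first result answers this question, and does not require $\hat\Q$ to be preserved. It involves two notions. Call a set of edges \emph{independent} if no two of them share an endpoint. A \emph{grid of size $N$} between two triangulations consists of $N$ independent edges of the first and $N$ independent edges of the second, such that each of the former crosses each of the latter.

A \emph{fan} $\Phi$ is the set of edges of a triangulation at one vertex, its \emph{tip}. The other endpoints of these edges are its \emph{feet} $y_j$, $j\in\Z$, listed in order, and $\Phi(I)$ denotes the number of feet in a closed arc $I$. For $k\in\Z$ and $n\geq1$, the feet $y_{k-n},y_k,y_{k+n},y_{k+2n}$ cut the circle into consecutive closed arcs $A,B,C,D$, where $D$ contains the tip. A second fan $\Psi$ is \emph{$M$-balanced against $\Phi$} if, for all $k$ and $n$,
\begin{equation}\label{eq:balanced}
\min\{\Psi(B),\Psi(D)\}\leq M\big(1+\min\{\Psi(A),\Psi(C)\}\big).
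\end{equation}

\begin{theorem}\label{thm:A}
An orientation preserving homeomorphism $h:\hat\R\to\hat\R$ is quasisymmetric if and only if there is an $M$ such that
\begin{enumerate}
\item[(G)] every grid between $\F$ and $h(\F)$ has size at most $M$, and
\item[(B)] every fan of either triangulation is $M$-balanced against every fan of the other.
\end{enumerate}
Neither condition can be omitted, even for maps that preserve $\hat\Q$.
\end{theorem}

Equal blocks of a fan also appear in the criterion of \v Sari\'c, where one measures their horocyclic lengths. In Theorem \ref{thm:A} one only counts edges, and the proof does not use that criterion. Condition (G) is modeled on the thin grid condition for hyperbolicity of cube complexes (see \cite{Genevois}).

We next consider simultaneous flips. For triangulations $\cS$ and $\T$, let $\df(\cS,\T)$ be their flip distance, and let $K=K(\cS,\T)$ be the supremum, over the edges of both, of the number of crossings on an edge. Fossas and Parlier \cite{FP} proved, on any surface, that $\df$ is finite exactly when $K$ is. Their lower bound for $\df$ is logarithmic in $K$, and their upper bound is $2K^23^K-K^2$. We close this gap for the hyperbolic plane.

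\begin{theorem}\label{thm:B}
Any two locally finite ideal triangulations of $\HH$ satisfy
$$
\log_2\big(1+K(\cS,\T)\big)\leq\df(\cS,\T)\leq192\log_2\big(1+K(\cS,\T)\big).
$$
\end{theorem}

The new part is the upper bound. For a convex $m$-gon, a bound of order $\log m$ is due to Galtier et al.\ \cite{Galtier} and Bose et al.\ \cite{Bose}. We reduce the problem to two applications of their result, with $m$ of order $K^2$.

Theorem 1.2 of \cite{PS} (we refer throughout to the arXiv version) states that a map preserving $\hat\Q$ is of Penner--Sullivan type if and only if $\df(\F,h(\F))<\infty$. The ``only if'' part is false as stated, see Example \ref{ex:counter}: the argument in \cite{PS} concerns the standard decoration, and a pinched decoration can be far from the standard one. Our third result identifies the missing condition. It also shows that, once this condition is added, Penner--Sullivan type can be replaced by much weaker properties.

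Say that two triangulations with the same vertices \emph{interlace} if there is an $M$ such that, at every vertex, at most $M$ edges of either fan lie strictly between two consecutive edges of the other. If $h$ preserves $\hat\Q$, let $\Lambda(h)$ be the supremum of $|ad-bc|$ over the edges $(a/b,c/d)$ of $h(\F)$, with fractions in lowest terms.

\begin{theorem}\label{thm:C}
For an orientation preserving homeomorphism $h$ with $h(\hat\Q)=\hat\Q$, the following are equivalent:
\begin{enumerate}
\item $\df(\F,h(\F))<\infty$;
\item $\Lambda(h)<\infty$;
\item $\F$ and $h(\F)$ interlace, and $h$ is of Penner--Sullivan type;
\item $\F$ and $h(\F)$ interlace, and $h$ is quasisymmetric;
\item $\F$ and $h(\F)$ interlace, and their grids have bounded size.
\end{enumerate}
Moreover
$$
\log_2\big(1+\log_2\Lambda(h)\big)\leq\df(\F,h(\F))\leq768\log_2\Lambda(h),
$$
and both orders of growth occur.
\end{theorem}

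The equivalence of (1) and (2), without the estimates, is due to Parlier and \v Sari\'c \cite[Proposition 4.1 and Theorem 4.4]{PS}. In the last section we apply Theorem \ref{thm:B} to their universal modular group. Each of its elements is a product of two maps that only retriangulate polygons of bounded size, and lifts of Dehn twists are exponentially distorted in it.

\section{Fans, lambda lengths and preliminary results}\label{sec:prelim}

We work in the upper half-plane, and homeomorphisms of $\hat\R$ preserve orientation. A \emph{triangulation} is a locally finite ideal triangulation of $\HH$, identified with its set of edges. Its dual graph is a tree. The edges of $\F$ join the reduced fractions $a/b$ and $c/d$ with $|ad-bc|=1$, and $\PSL_2(\Z)$ acts transitively on its oriented edges. Every triangulation is the image of $\F$ under a homeomorphism \cite{Penner1}.

We write $i(\gamma,\T)$ for the number of edges of $\T$ that cross a geodesic $\gamma$ transversely, so that
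$$
K(\cS,\T)=\max\Big\{\sup_{e\in\cS}i(e,\T),\ \sup_{f\in\T}i(f,\cS)\Big\}.
$$
If $i(\gamma,\T)$ is finite, each end of $\gamma$ eventually stays in one triangle, and so it tends to a vertex of $\T$. Thus $\cS$ and $\T$ have the same vertices when $K(\cS,\T)<\infty$.

The fan of $\T=h(\F)$ with tip $p$ is denoted by $\T_p$. A \emph{chart} for it is a map $g\in\PSL_2(\Z)\circ h^{-1}$ with $g(p)=\infty$. A chart sends the feet onto $\Z$. Hence, for every nondegenerate closed arc $I$,
\begin{equation}\label{eq:count}
|g(I)|-1\leq\T_p(I)\leq|g(I)|+1,
\end{equation}
where $|\cdot|$ is Euclidean length. These quantities are infinite exactly when $p\in I$.

By a \emph{pair} we mean an unordered pair $P=(I,J)$ of disjoint nondegenerate closed arcs of $\hat\R$. Its \emph{dual} $P^*=(I',J')$ consists of the closures of the two complementary arcs. We write $P\leq Q$ if the two arcs of $P$ lie in different arcs of $Q$, in which case $Q^*\leq P^*$. Two geodesics at positive distance \emph{bound} a pair, formed by the arc that each cuts off on the side away from the other. Every pair arises in this way.

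If $I=[a,b]$ and $J=[c,d]$, with $a,b,c,d$ in cyclic order, we set
$$
\chi(P)=\frac{|b-c|\,|d-a|}{|a-b|\,|c-d|}=\sinh^2\frac{\ell}{2},
$$
where $\ell$ is the distance between the geodesics bounding $P$. This cross-ratio is M\"obius invariant, and $\chi(P^*)=1/\chi(P)$. We compare it with a ratio of lengths and, for a fan $\Phi$, with a ratio of counts:
$$
t(P)=\frac{\min\{|I'|,|J'|\}}{\min\{|I|,|J|\}},\qquad
r_\Phi(P)=\frac{\min\{\Phi(I'),\Phi(J')\}}{1+\min\{\Phi(I),\Phi(J)\}}.
$$
All four minima are finite. If $P\leq Q$, then $\chi(P)\geq\chi(Q)$ and $r_\Phi(P)\geq r_\Phi(Q)$.

The pairs $Q=(B,D)$ obtained from the fans of a triangulation as in the introduction are its \emph{test pairs}. Inequality \eqref{eq:balanced} says that $r_\Psi(Q^*)\leq M$. Every test pair of $\F$ has $\chi(Q)=1/3$.

\begin{lemma}\label{lem:lengths}
Every pair $P=(I,J)$ satisfies $\chi(P)\leq t(P)^2+2t(P)$. If $\infty\in I\cup J$, then $\chi(P)\leq t(P)$.
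\end{lemma}

\begin{proof}
Suppose that $\infty\in J$. Let $y=|I|$, and let $x\leq z\leq\infty$ be the lengths of $I'$ and $J'$. Then $\chi(P)=xz/(y(x+y+z))\leq x/y=t(P)$. If instead $I$ and $J$ are bounded, with lengths $x$ and $z$ and a gap of length $y$ between them, then $\chi(P)=y(x+y+z)/(xz)$ and $t(P)=y/\min\{x,z\}$. The first inequality follows in both cases.
\end{proof}

A homeomorphism $h$ is \emph{quasisymmetric} if, once it is post-composed with a M\"obius map so as to fix $\infty$, the ratios $(h(x+u)-h(x))/(h(x)-h(x-u))$, for $x\in\R$ and $u>0$, are bounded away from $0$ and $\infty$. We use the following classical facts (see \cite{BA,Vaisala}). If $h$ is quasisymmetric, then so is $h^{-1}$, and there is an increasing function $\eta:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{eq:qm}
\chi(h^{\pm1}(P))\leq\eta(\chi(P))\quad\text{for all pairs }P.
\end{equation}
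We also need a converse, of a familiar kind, with a weak hypothesis.

\begin{lemma}\label{lem:weak}
Let $g$ be a homeomorphism and $R$ a positive integer. If $\chi(P)\geq R$ implies $\chi(g(P))\geq1/R$, then $g$ is quasisymmetric.
\end{lemma}

\begin{proof}
We may assume that $g(\infty)=\infty$. Fix $x\in\R$ and $u>0$. For $y\leq x$, the pair $([y-u/R,y],[x+u,\infty])$ has cross-ratio at least $R$. So $g(y)-g(y-u/R)\leq R\,(g(x+u)-g(y))$, that is,
$$
g(x+u)-g(y-u/R)\leq(1+R)\big(g(x+u)-g(y)\big).
$$
Taking $y=x-ju/R$ for $j=0,\dots,R-1$ gives
$$
g(x+u)-g(x-u)\leq(1+R)^R\big(g(x+u)-g(x)\big).
$$
The mirror image of this argument gives the same bound with $g(x)-g(x-u)$ on the right.
\end{proof}

A \emph{decoration} of a triangulation assigns a horocycle to each vertex. The \emph{lambda length} of an edge is $e^{\delta/2}$, where $\delta$ is the signed distance between the horocycles at its ends. For horocycles of Euclidean diameters $D_x,D_y$ at $x,y\in\R$ it equals $|x-y|/\sqrt{D_xD_y}$. Lambda lengths are \emph{pinched} if they are bounded away from $0$ and $\infty$. If $\alpha$ and $\beta$ are the lengths of the horocyclic arcs inside a triangle at the two ends of a side with lambda length $\lambda$, then (see \cite{Penner})
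\begin{equation}\label{eq:horo}
\alpha\beta=\lambda^{-2}.
\end{equation}
The \emph{standard decoration} of $\hat\Q$ has height $1$ at $\infty$ and diameter $1/b^2$ at $a/b$. It gives the geodesic $(a/b,c/d)$ the lambda length $|ad-bc|\geq1$. So $\Lambda(h)<\infty$ means that this particular decoration of $h(\F)$ is pinched. The next example shows that this is stronger than being of Penner--Sullivan type.

\begin{example}\label{ex:counter}
Let $h$ fix $\infty$, be affine on each interval $[j,j+1]$, and satisfy
$$
h(j)=j+\frac1{|j|+2}\qquad(j\in\Z).
$$
Its slopes lie in $[5/6,7/6]$. Its pieces have rational coefficients, so $h(\hat\Q)=\hat\Q$.
\end{example}

\begin{proposition}
The map of Example \ref{ex:counter} is of Penner--Sullivan type, but $h(\F)$ is at infinite flip distance from $\F$.
\end{proposition}

\begin{proof}
Take the horocycle of height $1$ at $\infty$ and the horocycle of diameter $1/b^2$ at $h(a/b)$. The vertical edges of $h(\F)$ have lambda length $1$. Any other edge is the image of a Farey edge with both ends in some $[j,j+1]$, and its lambda length is the slope of $h$ there. So this decoration is pinched.

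For $j\geq0$, the edge $(\infty,h(j))$ crosses the Farey edges $(j,j+1/k)$ for $1\leq k\leq j+1$. Hence $K(\F,h(\F))=\infty$, and the flip distance is infinite by \cite{FP} or by Lemma \ref{lem:lower} below.
\end{proof}

\section{Intersections and quasisymmetric maps}\label{sec:qs}

To prove Theorem \ref{thm:A}, we must detect a large cross-ratio by counting Farey edges. Say that an edge \emph{separates} a pair $P$ if it has one endpoint in the interior of each arc of $P^*$.

\begin{lemma}\label{lem:two}
If $P$ is bounded by two independent Farey edges, then $\chi(P)\geq1$, and $P\leq Q$ for some test pair $Q$ of $\F$.
\end{lemma}

\begin{proof}
Let $e_0,\dots,e_m$ be the edges met by a geodesic segment from one of the given edges, $e_0$, to the other, $e_m$. Let $v_j$ be the common vertex of $e_{j-1}$ and $e_j$. By independence, $v_j\neq v_{j+1}$ for some $j$. After applying an isometry preserving $\F$, possibly reversing orientation, we have $e_{j-1}=(0,1)$, $e_j=(1,\infty)$ and $e_{j+1}=(2,\infty)$. Then $P\leq([0,1],[2,\infty])$. This last pair has cross-ratio $1$, and it lies in the test pair given by the feet $-1,0,1,2$ of $\F_\infty$.
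\end{proof}

\begin{proposition}\label{prop:dichotomy}
For each integer $N\geq3$ there is a positive integer $R$ such that every pair $P$ with $\chi(P)\geq R$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $P$ is separated by $N$ independent edges of $\F$;
\item[(b)] $r_\Phi(P)\geq N$ for some fan $\Phi$ of $\F$.
\end{enumerate}
In both cases, $P\leq Q$ for some test pair $Q$ of $\F$.
\end{proposition}

\begin{proof}
Write $P=(I,J)$ and $P^*=(I',J')$, and put $L=3N$ and $R_0=L+3L^2$.

\smallskip
\noindent{\bf Step 1.} \emph{If no Farey edge separates $P$, then some Farey edge joins $I$ to $J$.}

Choose rationals $u$ and $u'$ interior to $I'$ and $J'$. The geodesic from $u$ to $u'$ is not an edge, so it passes through a finite chain of triangles. The first has the vertex $u$. The final one has the vertex $u'$, and therefore has no vertex interior to $I'$. Consider the last triangle of the chain with a vertex $w$ interior to $I'$, and let $e$ be the edge through which the geodesic leaves it. No endpoint of $e$ is interior to $I'$, because $e$ is a side of the next triangle. None is interior to $J'$, because both are joined to $w$. So the endpoints lie in $I\cup J$. As $e$ crosses the geodesic, it joins $I$ to $J$.

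\smallskip
\noindent{\bf Step 2.} \emph{If $\chi(P)\geq R_0$ and (b) fails, then some Farey edge separates $P$.}

Suppose not. By Step 1 and the action of $\PSL_2(\Z)$, we may assume that $0\in I$ and $\infty\in J$. Let $s=|I|$. Lemma \ref{lem:lengths}, inequality \eqref{eq:count} and the failure of (b) for $\F_\infty$ give
$$
R_0s\leq\min\{|I'|,|J'|\}<1+N(2+s)\leq L(1+s).
$$
Therefore $s<1/(3L)$, and $J$ has a point of absolute value at most $s+L(1+s)<3L$.

The map $\iota(x)=-1/x$ preserves $\F$ and exchanges $0$ and $\infty$. The same computation for $\iota(P)$ gives $|\iota(J)|<1/(3L)$. Since $0\in\iota(J)$, every point of $J$ has absolute value greater than $3L$. This is a contradiction.

\smallskip
\noindent{\bf Step 3.} \emph{The alternative holds.}

Define $\ell_0>0$ by $\sinh^2(\ell_0/2)=R_0$, and take $R\geq\sinh^2(N\ell_0/2)$. Suppose that $\chi(P)\geq R$ and that (b) fails. Divide the common perpendicular of the geodesics bounding $P$ into $N$ equal segments. Let $P_j$ be the pair bounded by the geodesics orthogonal to the $j$-th segment at its ends. Then $\chi(P_j)\geq R_0$, and (b) fails for $P_j$ because $P\leq P_j$. By Step 2, each $P_j$ is separated by a Farey edge. These $N$ edges separate $P$. They are independent, since the arcs of the pairs $P_j^*$ have disjoint interiors.

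\smallskip
\noindent{\bf Step 4.} \emph{There is a test pair $Q$ with $P\leq Q$.}

In case (a), apply Lemma \ref{lem:two} to two of the edges. In case (b), we may assume that $\Phi=\F_\infty$ and $\Phi(I)\leq\Phi(J)$. Put $n=\Phi(I)+1$, so that $I\subset(k,k+n)$ for some $k\in\Z$. If $J$ met $(k-n,k+2n)$, one arc of $P^*$ would contain at most $n+1$ integers, whereas each contains at least $3n$. So the feet $k-n,k,k+n,k+2n$ give the required test pair.
\end{proof}

We can now prove the criterion (the first part of Theorem \ref{thm:A}).

\begin{theorem}\label{thm:criterion}
A homeomorphism $h$ is quasisymmetric if and only if $\F$ and $\T=h(\F)$ satisfy {\rm(G)} and {\rm(B)} for some $M$.
\end{theorem}

\begin{proof}
Conditions (G) and (B) depend only on the cyclic order of endpoints, so they hold for $h$ exactly when they hold for $h^{-1}$.

Suppose that $h$ satisfies \eqref{eq:qm}. Consider a grid $e_1,\dots,e_N\in\F$, $f_1,\dots,f_N\in\T$ with $N\geq2$, where the $e_j$ are ordered along $f_1$. Let $P$ be the pair bounded by $e_1$ and $e_N$. A segment from $e_1$ to $e_N$ meets all the $e_j$ in order, and consecutive ones are at distance at least $2\operatorname{arcsinh}1$ by Lemma \ref{lem:two}. Hence $\chi(P)\geq(N-1)^2$. On the other hand, $f_1$ and $f_2$ separate $P^*$. Lemma \ref{lem:two}, applied to their preimages, gives $\chi(h^{-1}(P^*))\geq1$, that is, $\chi(h^{-1}(P))\leq1$. Thus
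\begin{equation}\label{eq:grid}
(N-1)^2\leq\eta(1),
\end{equation}
which proves (G).

Let $Q$ be a test pair of $\F$, and let $\Psi$ be a fan of $\T$ with chart $g$. Since $\chi(Q^*)=3$, we have $\chi(g(Q))\geq1/\eta(3)$. By Lemma \ref{lem:lengths}, $t(g(Q))\geq c$ for some $c>0$ that depends only on $\eta(3)$. Then \eqref{eq:count} gives $r_\Psi(Q^*)\leq1+1/c$. This is one half of (B), and the other half follows by considering $h^{-1}$.

Conversely, suppose that (G) and (B) hold. Choose an integer $N\geq3$ with $N>M$, and let $R$ be given by Proposition \ref{prop:dichotomy}. By Lemma \ref{lem:weak} applied to $h^{-1}$, it suffices to show that no pair $P$ satisfies both $\chi(P)\geq R$ and $\chi(h^{-1}(P^*))\geq R$. Suppose that $P$ does. The conclusions of the proposition then hold for $P$ with respect to $\F$, and for $P^*$ with respect to $\T$.

An edge separating $P$ crosses every edge separating $P^*$. So if (a) holds in both cases, there is a grid of size $N$, contrary to (G).

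Suppose that (b) holds for $P^*$, so that $r_\Psi(P^*)\geq N$ for a fan $\Psi$ of $\T$. Take a test pair $Q$ of $\F$ with $P\leq Q$. Then $Q^*\leq P^*$, and
$$
r_\Psi(Q^*)\geq r_\Psi(P^*)\geq N>M,
$$
contrary to (B). If (b) holds for $P$, exchange the roles of $(\F,P)$ and $(\T,P^*)$.
\end{proof}

\begin{remark}
If the tip of $\Psi$ is not in $A\cup B\cup C$, then \eqref{eq:balanced} is a doubling condition: $\Psi(B)$ is at most $M(1+\Psi(A))$ and at most $M(1+\Psi(C))$. Here $\Psi(B)$ is the number of crossings between $\Psi$ and the edges $(y_j,y_{j+1})$, $k\leq j<k+n$, plus the number of common feet of $\Phi$ and $\Psi$ in $B$. The same description applies to $A$ and $C$.
\end{remark}

The next lemma gives a simple way to verify (B).

\begin{lemma}\label{lem:interlace}
If $\F$ and $\T$ interlace, then they satisfy {\rm(B)} for some constant.
\end{lemma}

\begin{proof}
Let $M$ be the interlacing constant. An arc containing $m<\infty$ feet of $\F_p$ meets at most $m+1$ of the open gaps between its feet. Hence
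\begin{equation}\label{eq:interlace}
1+\T_p(I)\leq(M+1)(1+\F_p(I)),
\end{equation}
and likewise with $\F$ and $\T$ exchanged. It follows that $r_{\T_p}\leq(M+1)^2(1+r_{\F_p})$ on all pairs. By Theorem \ref{thm:criterion} for the identity map, $r_{\F_p}(Q^*)$ is bounded uniformly in $p$ and in the test pair $Q$ of $\F$. So $r_{\T_p}(Q^*)$ is also uniformly bounded. For the other half of (B), apply a homeomorphism taking $\T$ to $\F$ and repeat the argument.
\end{proof}

Two examples complete the proof of Theorem \ref{thm:A}.

\begin{example}[(G) does not suffice]
Let $h(j)=j$ for integers $j\leq0$ and $h(j)=j^2$ for integers $j\geq0$, and let $h$ be affine in between. This map preserves $\hat\Q$, and it is not quasisymmetric since $h(j)/|h(-j)|\to\infty$. The vertical edges of $h(\F)$ are Farey edges, so any grid lies between two consecutive ones. There $h(\F)$ agrees with the image of $\F$ under a M\"obius map. By \eqref{eq:grid} with $\eta(1)=1$, grids have size at most $2$.
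\end{example}

\begin{example}[(B) does not suffice]
Take a regular Euclidean $8n$-gon with a horizontal side, and triangulate it by a zigzag containing all the horizontal diagonals. A quarter turn gives a second zigzag. In each of them, a vertex lies on at most two diagonals. The $2n$ middle horizontal diagonals cross the $2n$ middle vertical ones.

Realize the first zigzag combinatorially as a union of Farey triangles with vertices in $[2n,2n+1]$, and replace it there by the second. Doing this for all $n\geq1$ gives a triangulation $h(\F)$ with vertex set $\hat\Q$ and with arbitrarily large grids, so $h$ is not quasisymmetric. Each fan has lost at most two edges and gained at most two. Thus $\F$ and $h(\F)$ interlace, and (B) holds.
\end{example}

\section{Simultaneous flips and intersection numbers}\label{sec:flips}

A \emph{flip} selects any collection of quadrilaterals with disjoint interiors, each a union of two adjacent triangles, and changes the diagonal in all of them. The distance $\df(\cS,\T)$ is the least number of flips leading from $\cS$ to $\T$, and is infinite if there is no such sequence.

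\subsection{The distance formula}

We begin with two known estimates, and include proofs in order to fix the constants. The first is in \cite{FP} with base $4$. For base $2$, in the setting of planar point sets, see \cite{FFG}.

\begin{lemma}\label{lem:lower}
We have $\log_2(1+K(\cS,\T))\leq\df(\cS,\T)$.
\end{lemma}

\begin{proof}
Let $\gamma$ join two vertices of a triangulation $\U$, and perform a flip on $\U$. If $\gamma\in\U$, at most one new edge crosses $\gamma$. Otherwise $\gamma$ passes through $1+i(\gamma,\U)$ triangles, each of which lies in at most one flipped quadrilateral, so at most $1+i(\gamma,\U)$ new edges cross it. In both cases the flip at most doubles $1+i(\gamma,\U)$. Apply this along a flip sequence from $\cS$ to $\T$ with $\gamma\in\cS$, and along the reverse sequence with $\gamma\in\T$.
\end{proof}

The second is the logarithmic bound of \cite{Galtier,Bose}. The method of proof is that of \cite{Bose}.

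\begin{lemma}\label{lem:polygon}
Any two triangulations of a convex $m$-gon are related by at most $48\log_2(m/3)$ flips inside the polygon.
\end{lemma}

\begin{proof}
Consider a triangulated $m$-gon with $m\geq4$. The degrees of its vertices are at least $2$ and add up to $4m-6$, so at least $m/3$ vertices have degree at most $4$. The graph is $3$-colorable, so we can choose $\lceil m/9\rceil$ of these vertices that are pairwise nonadjacent. No triangle contains two chosen vertices. Flipping the diagonals at each of them, one at a time and in parallel for different vertices, gives all of them degree $2$ after two flips. Set aside the triangles at these vertices. The remaining polygon has between $3$ and $8m/9$ vertices.

Repeat until a single triangle is left. This takes $q\leq\log_{9/8}(m/3)\leq6\log_2(m/3)$ rounds, and at most $2q$ flips. Each triangle that was set aside is adjacent to one set aside later, or to the final triangle. So the dual tree of the resulting triangulation of the $m$-gon has diameter at most $2q$.

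Fix a vertex $z$, and flip every diagonal that is opposite to $z$ in a triangle. The quadrilaterals involved have disjoint interiors, because the dual graph is a tree. Each triangle not incident to $z$ either disappears or comes one step closer, in the dual tree, to the triangles incident to $z$, and all new triangles are incident to $z$. After at most $2q$ such flips every diagonal ends at $z$. Thus each triangulation is within $24\log_2(m/3)$ flips of a fixed one.
\end{proof}

Two triangulations of $\HH$ need not share any edge, so Lemma \ref{lem:polygon} does not apply to them directly. We will pass through a third triangulation. Say that two triangulations \emph{differ in $m$-gons} if some set of common edges cuts $\HH$ into ideal polygons with at most $m$ sides each. The construction below resembles the covering of a tree by alternate annuli, used to show that trees have asymptotic dimension one.

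\begin{proposition}\label{prop:shells}
Suppose that $K=K(\cS,\T)$ satisfies $1\leq K<\infty$, and let $m=1+(K+1)^2$. Then there is a triangulation $\U$ that differs in $m$-gons from $\cS$ and also from $\T$.
\end{proposition}

\begin{proof}
Recall that $\cS$ and $\T$ have the same vertices. Triangles and polygons are taken to be closed subsets of $\HH$. For an edge $\gamma$ of either triangulation, let $Z_\gamma$ be the union of the triangles of the other triangulation that meet $\gamma$. There are two such triangles if $\gamma$ is a common edge, and at most $K+1$ otherwise. Hence $Z_\gamma$ is an ideal polygon with at most $K+3$ sides, and $\gamma$ is one of its diagonals. At most $K+1$ of its sides lie on a given side of $\gamma$.

Let $\Omega_0$ be an edge of $\cS$, regarded as a polygon with two sides. Let $\Omega_{j+1}$ be the union of the triangles that meet $\Omega_j$, where we use the triangles of $\T$ for even $j$ and those of $\cS$ for odd $j$.

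By induction, each $\Omega_j$ is a finite ideal polygon. Indeed, finitely many of the triangles forming $\Omega_{j+1}$ meet the sides of $\Omega_j$. The others lie inside $\Omega_j$, so their vertices are among its finitely many vertices. Since $\Omega_j$ is connected, these triangles form a finite subtree of the dual tree, and their union is a polygon.

The polygon $\Omega_j$ lies in the interior of $\Omega_{j+1}$, so sides of different polygons are disjoint. The polygons exhaust $\HH$, since $\Omega_{2j+2}$ contains every triangle of $\cS$ that meets $\Omega_{2j}$. Their sides therefore cut $\HH$ into finite polygons. Triangulate each of these in any way, and call the result $\U$.

Let $\gamma$ be a side of $\Omega_j$. A triangle that meets both $\Omega_j$ and the open half-plane beyond $\gamma$ must meet $\gamma$. So the part of $\Omega_{j+1}$ beyond $\gamma$ is the part of $Z_\gamma$ beyond $\gamma$, and at most $K+1$ sides of $\Omega_{j+1}$ lie there. Applying this twice, we find that the part of $\Omega_{j+2}$ beyond $\gamma$ is a polygon with at most $m$ sides, counting $\gamma$.

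The sides of $\Omega_0,\Omega_2,\dots$ are common to $\cS$ and $\U$, and they cut $\HH$ into such parts. The sides of $\Omega_1,\Omega_3,\dots$ are common to $\T$ and $\U$. They cut $\HH$ into such parts together with $\Omega_1$, which has at most $K+3\leq m$ sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The lower bound is Lemma \ref{lem:lower}. For the upper bound we may assume that $1\leq K<\infty$, since $K=0$ means that $\cS=\T$. Take $\U$ and $m$ from Proposition \ref{prop:shells}. Flips in different polygons can be performed at the same time. By Lemma \ref{lem:polygon}, each of $\df(\cS,\U)$ and $\df(\U,\T)$ is at most $48\log_2(m/3)\leq96\log_2(1+K)$.
\end{proof}

\subsection{Flip distance and lambda lengths}

We now return to maps that preserve $\hat\Q$, and first compare intersection numbers with standard lambda lengths.

\begin{lemma}\label{lem:lambda}
Let $h(\hat\Q)=\hat\Q$, $\Lambda=\Lambda(h)$ and $K=K(\F,h(\F))$. Then
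$$
\log_2\Lambda\leq K\leq\Lambda^4-1.
$$
\end{lemma}

\begin{proof}
The group $\PSL_2(\Z)$ preserves $\F$ and the standard decoration. Use it to bring a given edge of $h(\F)$ to the form $f=(\infty,a/b)$, with lambda length $b$. If $b\geq2$, the Farey edges crossing $f$ span nested intervals around $a/b$. The first has integer endpoints, each later one is obtained by replacing an endpoint by the mediant, and $a/b$ is the mediant of the last. The sum of the two denominators starts at $2$ and ends at $b$. At each step it increases, and at most doubles. Hence
\begin{equation}\label{eq:denominator}
1+i(f,\F)\leq b\leq2^{i(f,\F)},
\end{equation}
and this also holds when $b=1$.

Next bring a given Farey edge to $(0,\infty)$. An edge of $h(\F)$ that crosses it then has the form $(-a/b,c/d)$, where $a,b,c,d$ are positive integers with $ad+bc\leq\Lambda$. There are at most $(\Lambda-1)^4\leq\Lambda^4-1$ such edges. Together with \eqref{eq:denominator}, this proves both inequalities.
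\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Write $\T=h(\F)$. Theorem \ref{thm:B} and Lemma \ref{lem:lambda} give the displayed estimates, and hence the equivalence of (1) and (2).

Assume (2). The standard decoration of $\T$ is pinched, and $K=K(\F,\T)$ is finite. An edge of one fan that lies strictly between two consecutive edges of the other crosses the third side of their triangle. There are at most $K$ such edges, so (3) holds. The theorem of Penner and Sullivan shows that (3) implies (4). Conditions (4) and (5) are equivalent by Theorem \ref{thm:criterion} and Lemma \ref{lem:interlace}.

Now assume (4), with interlacing constant $M$ and with $\eta$ as in \eqref{eq:qm}. Move a given vertex to $\infty$ by an element of $\PSL_2(\Z)$, and let $x_j$ be the feet of $\T_\infty$ in increasing order. The numbers $\alpha_j=x_{j+1}-x_j$ are the lengths of the arcs into which $\T$ cuts the standard horocycle. We have
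$$
\alpha_j/\alpha_{j-1}=\chi\big([x_{j-1},x_j],[x_{j+1},\infty]\big),
$$
and the preimage of this pair under $h$ has cross-ratio $1$. So the ratio lies between $1/\eta(1)$ and $\eta(1)$. By \eqref{eq:interlace}, an interval of length at most $1$ contains at most $3M+2$ of the $x_j$. Therefore
$$
1<\alpha_j+\dots+\alpha_{j+3M+1}\leq(3M+2)\,\eta(1)^{3M+1}\alpha_j.
$$
This bounds all the horocyclic arcs from below, independently of the vertex. Equation \eqref{eq:horo} now gives (2).

It remains to realize the two orders of growth. For $h(x)=nx$ with $n$ a positive integer, we have $\Lambda(h)=n$. The edge $(0,n)$ crosses $n-1$ Farey edges, so $\df(\F,h(\F))\geq\log_2\Lambda(h)$.

For the other extreme, choose $a/b$ so that $f=(\infty,a/b)$ crosses $n$ Farey edges, with left and right endpoints replaced alternately in the proof of Lemma \ref{lem:lambda}. Then $b$ is a Fibonacci number and grows exponentially in $n$. Retriangulate the $(n+3)$-gon formed by the triangles meeting $f$ so that $f$ becomes an edge, and call the result $h(\F)$. Then $\Lambda(h)\geq b$, and Lemma \ref{lem:polygon} gives $\df(\F,h(\F))=O(\log n)=O(\log\log\Lambda(h))$.
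\end{proof}

Theorems \ref{thm:A} and \ref{thm:C} describe, by counting edges, the two classes on either side of the maps of Penner--Sullivan type. This suggests the following question.

\medskip
\noindent{\it Open problem}: Is there a strengthening of (B), again involving only counts of edges in two fans, which together with (G) characterizes the maps of Penner--Sullivan type?

\section{Lengths in the universal modular group}

Following \cite[Section 5]{PS}, let $\M(\HH)$ be the group of homeomorphisms $h$ with $K(\F,h(\F))<\infty$. Its elements are the maps described by Theorem \ref{thm:C}. By Example \ref{ex:counter}, it does not contain all the maps of Penner--Sullivan type that preserve $\hat\Q$. Flip distance is invariant under homeomorphisms, so $\|h\|=\df(\F,h(\F))$ is a symmetric and subadditive length function on $\M(\HH)$.

\begin{corollary}
Let $h\in\M(\HH)$ and $m=1+(1+K(\F,h(\F)))^2$. Then $h=h_1\circ h_2$, where each of $h_1(\F)$ and $h_2(\F)$ differs from $\F$ in $m$-gons.
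\end{corollary}

\begin{proof}
If $h(\F)=\F$, we read $m$ as $3$ and there is nothing to prove. Otherwise apply Proposition \ref{prop:shells} to $\F$ and $h(\F)$, choose $h_1$ with $h_1(\F)=\U$, and put $h_2=h_1^{-1}\circ h$. The triangulations $\F$ and $h_2(\F)$ are the images of $\U$ and $h(\F)$ under $h_1^{-1}$.
\end{proof}

Let $\Gamma<\PSL_2(\Z)$ be torsion free and of finite index. Then $\F$ projects to an ideal triangulation $\tau$ of $X=\HH/\Gamma$, with $E$ arcs say. For a mapping class $\varphi$ of $X$, let $i(\tau,\varphi(\tau))$ be the total number of crossings between the geodesic representatives of the two triangulations.

\begin{corollary}
If $h$ is the boundary map of a lift of $\varphi$, then
$$
\log_2\Big(1+\frac{i(\tau,\varphi(\tau))}{E}\Big)\leq\|h\|\leq192\log_2\big(1+i(\tau,\varphi(\tau))\big).
$$
In particular, $\|h^n\|$ grows like $\log n$ if $\varphi$ is a Dehn twist about an essential nonperipheral curve, and like $n$ if $\varphi$ is pseudo-Anosov.
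\end{corollary}

\begin{proof}
An arc has the same number of crossings as each of its lifts. So $K(\F,h(\F))$ lies between $i(\tau,\varphi(\tau))/E$ and $i(\tau,\varphi(\tau))$, and Theorem \ref{thm:B} applies. It is classical that $i(\tau,\varphi^n(\tau))$ grows linearly for a Dehn twist and exponentially for a pseudo-Anosov class.
\end{proof}

On $X$ itself, the flip graph is quasi-isometric to the mapping class group \cite{DP}, in which powers of a Dehn twist have linearly growing word length \cite{FLM}. A simultaneous flip on $X$ consists of at most $E$ single flips. Hence the short flip sequences of Theorem \ref{thm:B} cannot in general be chosen equivariantly, and the logarithmic bound does not extend to arbitrary surfaces.

\end{document}
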